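\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}\newcommand{\F}{\mathbb F}\newcommand{\VV}{\mathbb V}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}\newcommand{\A}{\mathcal A}\newcommand{\EE}{\mathcal E}
\newcommand{\Db}{\mathcal D^b}\newcommand{\D}{D(2|1;\zeta)}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}\newcommand{\oa}{{\bar0}}\newcommand{\ob}{{\bar1}}
\newcommand{\cc}{\mathbf c}
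\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\adj}{adj}

\title[Blocks of exceptional Lie superalgebras up to derived equivalence]{Atypical blocks of $G(3)$, $F(4)$ and $D(2|1;\zeta)$ up to derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to derived equivalence the atypical blocks of the BGG category $\OO$ for the three exceptional Lie superalgebras, at all complex weights. There are infinitely many inequivalent blocks, but exactly $34$ derived equivalence classes. The non-integral atypical blocks of $G(3)$ form $11$ classes, and the integral ones form a single class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
By a theorem of Soergel \cite{Soe90}, the BGG category $\OO$ of a semisimple Lie algebra has only finitely many blocks up to equivalence. Coulembier and Serganova \cite{CS17} showed that this fails for Lie superalgebras. One may then ask which blocks have equivalent derived categories.

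We consider this question for the exceptional Lie superalgebras $\D$, $G(3)$ and $F(4)=F(3|1)$. Their finite-dimensional blocks were described in \cite{Ger00,Ma14}. Blocks and tilting characters in $\OO$ for $\D$ and $G(3)$ were studied by Cheng and Wang at integral weights \cite{CW17,CW18}, and by Chen, Cheng and Luo at non-integral weights \cite{CCL20,CCL}.

\subsection{}
The work closest to ours is \cite{CCL}. There the atypical non-integral blocks of $G(3)$ are sorted by their integral Weyl groups into five subcategories. The blocks in the first two, $\OO_{\{e\}}$ and $\OO_{\Z_2}$, are reduced to blocks of smaller Lie superalgebras. The other three, $\OO_{\Z_2\times\Z_2}$, $\OO_{S_3}$ and $\OO_{W_{G_2}}$, consist of infinite families of blocks indexed by a discrete parameter. Their tilting characters are listed, but no equivalence relates different values of the parameter. In general there is no equivalence of abelian categories that does so, see Remark \ref{rem:morita}.

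We show that derived equivalences reduce these families to a finite list, and that the list cannot be shortened. In Section \ref{sec:types} we attach to each atypical block a \emph{type}. It records the integral root system and its position relative to an atypical root, and it can be read off from any weight of the block. Two blocks are \emph{derived equivalent} if their bounded derived categories are equivalent as $\C$-linear triangulated categories.

\begin{thm}\label{thm:main}
Two atypical blocks of $\OO$, for the same or for different exceptional Lie superalgebras, are derived equivalent if and only if they have the same type. There are exactly $34$ types.
\begin{enumerate}
\item For $G(3)$ there are $12$. The non-integral blocks account for $11$, and all integral atypical blocks are derived equivalent.
\item For $F(4)$ there are $27$, of which $4$ are integral and $5$ also occur for $G(3)$.
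\item For $\D$ there are $5$ if $\zeta\in\mathbb Q$ and $4$ otherwise. All of them occur for $F(4)$.
\end{enumerate}
\end{thm}

For example, the blocks $\OO_{a\omega_1}$, $a\ge1$, of \cite[Section 8]{CCL} are all derived equivalent, and the atypical blocks in $\OO_{S_3}$ form two classes. Typical blocks are equivalent to blocks of the Lie algebra $\g_\oa$ by \cite{Gor02} and \cite[Theorem 4.1]{CCL}, and we do not discuss them further. Including them, the exceptional Lie superalgebras have only finitely many blocks up to derived equivalence, even as $\zeta$ varies.

\subsection{}
Derived equivalences of blocks were studied for Lie algebras in \cite{CM17} and for $\mathfrak{gl}(m|n)$ in \cite{BG19}. For $\mathfrak{gl}(m|n)$ they come from the Rickard complexes of Chuang and Rouquier \cite{CR08}, which are built from the natural module. An exceptional Lie superalgebra has no such module, and we proceed in two steps.

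First we deform a block and describe it by lattices over an explicit algebra, an infinite analogue of a Green order \cite{Ro92}. The algebra depends only on a sequence of points on a line, finitely many of which lie on reflection hyperplanes. Then we construct a two-term complex of bimodules that exchanges two neighbouring points. The intermediate sequences need not come from a Lie superalgebra.

Several tools are borrowed. Localization at primes of height one follows Soergel and Fiebig \cite{Soe90,Fi03}, and the depth argument in Theorem \ref{thm:lattice} is of the kind used in \cite{RSVV}. The Whittaker functor serves as Soergel's functor, as in \cite{Ba97,BG19,CC}. The Clifford argument in Lemma \ref{lem:div} goes back to Musson \cite{Mu06}. Our complex is modelled on Rickard complexes and on the twists of \cite{KS02,RZ03}.

\subsection{}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:types} lists the types. In Section \ref{sec:big} we compute the endomorphism algebra of the big projective modules, and in Section \ref{sec:lattices} we recover the block from it. The exchange equivalences are constructed in Section \ref{sec:exchange}. The two implications of Theorem \ref{thm:main} are proved in Sections \ref{sec:if} and \ref{sec:onlyif}.

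\section{Preliminaries}\label{sec:prelim}

\subsection{Roots and category $\OO$}
Let $\g$ be an exceptional Lie superalgebra, with Cartan subalgebra $\h$, invariant form $(\cdot,\cdot)$ and roots $\Phi=\Phi_\oa\cup\Phi_\ob$. Put $m=|\Phi_\ob|/2$.
\[
\begin{array}{c|c|c|c}
\g&\Phi_\oa&\Phi_\ob&m\\\hline
\D&\pm2\delta,\ \pm2\ep_1,\ \pm2\ep_2&\pm\delta\pm\ep_1\pm\ep_2&4\\
G(3)&\pm2\delta,\ \pm\ep_i,\ \ep_i-\ep_j\quad(\ep_1+\ep_2+\ep_3=0)&\pm\delta,\ \pm\delta\pm\ep_i&7\\
F(4)&\pm\delta,\ \pm\ep_i,\ \pm\ep_i\pm\ep_j&\frac12(\pm\delta\pm\ep_1\pm\ep_2\pm\ep_3)&8
\end{array}
\]
To compare different $\g$ we set $V_\R=\R\Phi\oplus\R^{4-\dim\h}$ and $V=V_\R\otimes\C$. The Weyl group acts trivially on the second summand. A linear function $h$ on $V_\R$ that vanishes on no root defines positive roots, a Weyl vector $\rho$ and a category $\OO$. Let $M_\mu$ be the Verma module of highest weight $\mu-\rho$. Then
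\[
\ch M_\mu=e^\mu\mathsf d_1/\mathsf d_0,\qquad
\mathsf d_0=\prod_{\gamma\in\Phi_\oa^+}(e^{\gamma/2}-e^{-\gamma/2}),\quad
\mathsf d_1=\prod_{\beta\in\Phi_\ob^+}(e^{\beta/2}+e^{-\beta/2}).
\]
The parity of a root is its class in $\Z\Phi/\Z\Phi_\oa\cong\Z_2$. As usual, we fix the parity of each weight space as a function of its weight.

\subsection{Atypical blocks}
Let $\la\in\h^*$ be orthogonal to an isotropic root $\al$. Put
\[
\Psi=\{\gamma\in\Phi_\oa\mid\langle\la-\rho,\gamma^\vee\rangle\in\Z\},\qquad
W=\langle s_\gamma\mid\gamma\in\Psi\rangle,\qquad \La=W(\la+\Z\al).
\]
Thus $W$ always denotes the \emph{integral} Weyl group. We write $W_\mu$ for the stabilizer of $\mu$ in $W$. A \emph{line} is a set $\mu+\Z\beta$, where $\mu\in\La$ and $\beta$ is an isotropic root orthogonal to $\mu$. An \emph{edge} is a pair of consecutive points on a line.

\begin{lem}\label{lem:refl}
If $\beta\neq\pm\beta'$ are isotropic roots orthogonal to $\mu\in\La$, then a reflection in $W_\mu$ sends $\beta$ to $\pm\beta'$.
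\end{lem}

\begin{proof}
For $G(3)$ see \cite[Lemma 3.1]{CCL}, where the reflection is taken in a root of $G_2$. In the other cases we may change the sign of $\beta'$ so that $\beta-\beta'$ is an even root. Its reflection exchanges $\beta$ and $\beta'$. In all cases the even root is orthogonal to $\mu$, and hence lies in $\Psi$.
\end{proof}

So $W$ permutes the lines transitively. The Jantzen sum formula \cite{Gor04,Mu12} then shows that $\La$ indexes the simple modules of a block $\OO_\La$; compare \cite[Theorem 3.5]{CCL}.

Let $\ell=\la+\Z\al$, $\la_k=\la+k\al$, $W_k=W_{\la_k}$ and $\eta_k=\{\la_k,\la_{k+1}\}$. Let $W_*$ be the pointwise stabilizer of $\ell$, with root system $\Psi_*$. The block is \emph{folded} if some $\iota\in W$ reverses $\ell$. We then shift $\la$ so that $\iota\la_k=\la_{-k}$ (a \emph{vertex fold}) or $\iota\la_k=\la_{1-k}$ (an \emph{edge fold}). By Lemma \ref{lem:refl}, the $W$-orbits of points and edges have the following representatives:
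\[
\begin{array}{c|c|c|c}
&\text{unfolded}&\text{vertex fold}&\text{edge fold}\\\hline
\la_k&k\in\Z&k\ge0&k\ge1\\
\eta_k&k\in\Z&k\ge0&k\ge0
\end{array}
\]
We call the orbit $W\la_k$ the $k$th \emph{level}.

A point $\mu\in V$ is \emph{ordinary} if the stabilizer of $\al$ in $W_\mu$ is $W_*$, and any two distinct elements of $W_\mu\al$ are exchanged by a reflection in $W_\mu$. By Lemma \ref{lem:refl} every $\la_k$ is ordinary, except $\la_0$ in a vertex fold.

\subsection{Deformation}
Let $R$ be the completion of the symmetric algebra of $V$ at the origin. Let $\m$ be its maximal ideal and $\KK$ its fraction field. A bar denotes reduction modulo $\m$. Let $\tau:\h\cong\h^*\subset R$ be the map given by the form, and let $\Delta_\mu$ be the Verma module over $R$ of highest weight $\mu-\rho+\tau$.

We use the standard formalism of deformed category $\OO$ \cite{Soe90,Fi03}. It passes from $\g_\oa$ to $\g$ because $\Ind=\Ind_{\g_\oa}^{\g}$ preserves projectives and Verma flags. Thus each projective of $\OO_\La$ lifts uniquely to a projective $P$ over $R$ with a finite Verma flag. If $N$ has a Verma flag, then $\Hom(P,N)$ is $R$-free and commutes with base change. BGG reciprocity holds. Over $\KK$ the category is semisimple, with simple objects $\Delta_\mu\otimes\KK$. The \emph{support} of $N$ is the set of $\mu$ occurring in $N\otimes\KK$.

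For a prime $\p$ of height one, let $R_\p$ be the completed localization, and put
\[
Z_\p=\{(a,b)\in R_\p^2\mid a\equiv b\bmod\p\}.
\]
A free $R$-module is the intersection of its localizations at these primes.

\begin{lem}\label{lem:local}
Over $R_\p$, the blocks with more than one weight are as follows.
\begin{enumerate}
\item For $\p=(\gamma)$ with $\gamma\in\Psi^+$, they are the pairs $\{\mu,s_\gamma\mu\}$ with $\langle\mu,\gamma^\vee\rangle>0$. The indecomposable projectives are $\Delta_\mu$ and an extension of $\Delta_{s_\gamma\mu}$ by $\Delta_\mu$ with endomorphism ring $Z_\p$.
\item For $\p=(\beta)$ with $\beta$ positive isotropic, they are the lines of direction $\beta$. The simple objects $L_\eta$ are indexed by the edges $\eta=\{\mu,\mu+\beta\}$, and $\ch L_\eta=\ch M_\mu/(1+e^{-\beta})$. The projective cover $P_\eta$ is an extension of $\Delta_\mu$ by $\Delta_{\mu+\beta}$ with endomorphism ring $Z_\p$. For adjacent edges, the compositions $P_\eta\to P_{\eta'}\to P_\eta$ form the ideal $\p$ in the coordinate of the common point.
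\end{enumerate}
\end{lem}

\begin{proof}
Work first over the residue field, and let $J_\mu$ be the sum of the classes of the proper terms in the Jantzen filtration of $M_\mu$. The Shapovalov determinant \cite{Gor04,Mu12} gives $J_\mu=[M_{s_\gamma\mu}]$ in case (1), $J_\mu=[M_{\mu-\beta}]/(1+e^{-\beta})$ in case (2), and $J_\mu=0$ otherwise. In case (2) we have
\[
J_\mu+J_{\mu-\beta}=[M_{\mu-\beta}],\qquad J_\mu\ge[\operatorname{rad}M_\mu]\neq0.
\]
Hence $\operatorname{rad}M_\mu$ is the simple head of $M_{\mu-\beta}$. BGG reciprocity now gives the flags.

The endomorphism ring of an indecomposable projective with two Verma factors is a local subring of $R_\p^2$, so it lies in $Z_\p$. The Casimir element acts on $\Delta_\mu$ by $2\mu$ plus a term independent of $\mu\in\La$. This gives equality. Finally, for $\eta=\{\mu,\mu+\beta\}$ a generator $P_\eta\to\Delta_{\mu+\beta}\subset P_\eta$ is nonzero modulo $\p$, so it generates $0\times\p\subset Z_\p$. It factors through the projective cover of $\Delta_{\mu+\beta}$. The composition in the other order has the same scalar at $\mu+\beta$.
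\end{proof}

\subsection{Invariant rings}

\begin{lem}\label{lem:mono}
Let $H\subset W$ be a reflection subgroup and $v\in V$. Suppose that any two distinct elements of $Hv$ are exchanged by a reflection in $H$. Then $x\mapsto v$ induces
\[
R^H[x]\Big/\prod_{v'\in Hv}(x-v')\;\cong\;R^{H_v}.
\]
\end{lem}

\begin{proof}
For $f\in R^{H_v}$, the Lagrange polynomial with value $wf$ at $wv$ is $H$-invariant. Its coefficients have no poles. Indeed, modulo a root $\gamma$ the points of $Hv$ coincide only in pairs $\{v',s_\gamma v'\}$, and the values on such a pair are congruent. This proves surjectivity, and the two sides have the same rank.
\end{proof}

Put $D=R^{W_*}/(\al)$. For an ordinary point $\la_k$ put
\[
C_k=R^{W_k},\qquad f_k=\prod_{\beta\in W_k\al}\beta .
\]
Lemma \ref{lem:mono} with $v=\al$ shows that $C_k\to D$ is surjective with kernel $(f_k)$.

\section{Classification of blocks into types}\label{sec:types}

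The \emph{type} of $\OO_\La$ is the list of those irreducible components of $\Psi$ that are not contained in $\Psi_*$, with the following decorations.
\begin{itemize}
\item A component orthogonal to $\al$ carries a circle.
\item A component that meets $\Psi_*$ in rank $r$ carries $r$ primes.
\item The system of short roots of $G_2$ is written $\tilde A_2$.
\item The list is put in brackets if the block is folded.
\end{itemize}

Let $n$ be the number of lines in $\La$, and let $p$ be the number of points lying on more than one line. Thus $n=|W/W_*|$ for an unfolded block, and $n$ is half of this for a folded block. Also $p=\sum|W/W_k|$, summed over the levels with $W_k\ne W_*$.

\begin{prop}\label{prop:types}
The types for $G(3)$ and $F(4)$ are those in Tables \ref{tab:G} and \ref{tab:F}. The types for $\D$ are $\emptyset$, $A_1$, $A_1^2$, $[A_1^3]$ and, if $\zeta\in\mathbb Q$, also $A_1^3$.
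\end{prop}

The tables give a sample weight of each type, in the coordinates introduced in the proof. The letter $t$ denotes an irrational number.

\begin{table}[ht]
\caption{Types for $G(3)$}\label{tab:G}
$\begin{array}{c|c|c||c|c|c}
\text{type}&(d,u)&(n,p)&\text{type}&(d,u)&(n,p)\\\hline
\emptyset&(t,0)&(1,0)&G_2&(0,1)&(12,30)\\
A_1&(0,t)&(2,1)&G_2'&(0,0)&(6,1)\\
A_1^2&(1/4,1/4)&(4,4)&[A_1^2]&(1/2,t)&(2,0)\\
A_1^\circ&(t,1)&(2,0)&[A_1^\circ A_1^2]&(1/2,1)&(4,0)\\
A_1^\circ A_1&(0,1/2)&(4,2)&[\tilde A_2A_1]&(1/2,1/6)&(6,6)\\
\tilde A_2&(0,1/3)&(6,9)&[G_2A_1]&(1/2,1/2)&(12,24)
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Types for $F(4)$}\label{tab:F}
$\begin{array}{c|c|c||c|c|c}
\text{type}&(m_1,m_2,m_3)&(n,p)&\text{type}&(m_1,m_2,m_3)&(n,p)\\\hline
\emptyset&(t,t,t)&(1,0)&B_2&(0,2,t)&(8,12)\\
A_1&(t,t,0)&(2,1)&B_2'&(0,0,t)&(4,1)\\
A_1^2&(t,-t,1)&(4,4)&B_2A_1&(0,2,3)&(16,32)\\
A_1^\circ&(t,t+2,2t)&(2,0)&B_2'A_1&(0,0,1)&(8,6)\\
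A_1^\circ A_1&(t,t+2,0)&(4,2)&B_2A_1^2&(0,4,5)&(32,80)\\
A_1^3&(t,-t,3)&(8,12)&B_2'A_1^2&(0,0,3)&(16,20)\\
{[A_1^3]}&(t,-t,0)&(4,1)&[B_2A_1^2]&(1,-1,0)&(16,20)\\
A_1^\circ A_1^2&(1/2,5/2,0)&(8,8)&B_3&(0,2,6)&(48,144)\\
A_2^\circ&(t,t+2,t+4)&(6,0)&B_3'&(0,0,2)&(24,26)\\
A_2^{\circ\prime}&(t,t,t+2)&(3,0)&B_3A_1&(0,2,10)&(96,336)\\
A_2^\circ A_1&(1/3,7/3,19/3)&(12,6)&B_3'A_1&(0,0,6)&(48,76)\\
A_2^{\circ\prime}A_1&(1/3,1/3,7/3)&(6,3)&[B_3A_1]&(2,-2,0)&(48,108)\\
A_2&(t,t+2,-t)&(6,6)&[B_3''A_1]&(0,0,0)&(8,1)\\
A_2'&(t,t,-t)&(3,1)&&&
\end{array}$
\end{table}

\begin{proof}
All isotropic roots are conjugate under the Weyl group of $\g$, so we may fix $\al$.

For $G(3)$ take $\al=\delta+\ep_1$ and $\la=d\al+u(\ep_2-\ep_3)$. The pairings of $\la$ with the coroots of
\[
\ep_1,\quad\ep_2,\quad\ep_3,\quad\ep_2-\ep_3,\quad\ep_1-\ep_2,\quad\ep_1-\ep_3
\]
are $2d$, $3u-d$, $-3u-d$, $2u$, $d-u$, $d+u$. The root $2\delta$ lies in $\Psi$ exactly when $d\in\frac12+\Z$. This is also exactly when the block is folded, and then it is an edge fold with $\iota=s_{2\delta}s_{\ep_1}$. If $2d\notin\Z$, then $\Psi^+$ consists of at most two orthogonal roots, and we get $\emptyset,A_1,A_1^2,A_1^\circ$. If $2d\in\Z$, we distinguish the cases $u-d\in\Z$, $u-d\in\frac12+\Z$, $u-d\in\pm\frac13+\Z$ and the rest, and we note that $\Psi_*\ne\emptyset$ only for $u=0$. This gives Table \ref{tab:G}.

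For $F(4)$ take $\al=\frac12(\delta+\ep_1+\ep_2+\ep_3)$. Put $m_0=\langle\la,\delta^\vee\rangle$ and $m_i=\langle\la,\ep_i^\vee\rangle$. Atypicality means $3m_0=m_1+m_2+m_3$, and adding $\al$ raises each coordinate by $1$. We have $\ep_i\pm\ep_j\in\Psi$ if and only if $m_i\pm m_j\in2\Z$. Also $\Psi_*=\{\ep_i-\ep_j\mid m_i=m_j\}$. Up to permutation, the possibilities for $\Psi\cap B_3$ are:
\[
\begin{array}{c|c|c}
\text{integers among }m_1,m_2,m_3&\delta\text{ may lie in }\Psi&\delta\notin\Psi\\\hline
\text{none}&\emptyset,\ \langle\ep_1-\ep_2\rangle,\ \langle\ep_1-\ep_2,\ep_2-\ep_3\rangle&\langle\ep_1+\ep_2\rangle,\ \langle\ep_1-\ep_2,\ep_2+\ep_3\rangle\\
m_3&\langle\ep_3\rangle,\ \langle\ep_3,\ep_1-\ep_2\rangle,\ \langle\ep_3,\ep_1+\ep_2\rangle&\\
m_1,m_2&&\langle\ep_1,\ep_2\rangle,\ B_2\\
\text{all}&B_2\times\langle\ep_3\rangle,\ B_3&
\end{array}
\]
An element reversing $\ell$ involves $s_\delta$, and acts on the $\ep_i$ as minus a permutation. So the block is folded if and only if $\ell$ contains a permutation of $(a,-a,0)$. It is then a vertex fold. This gives Table \ref{tab:F}.

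For $\D$ take $\al=\delta+\ep_1+\ep_2$ and $\la=x\delta+y\ep_1+z\ep_2$, with $(1+\zeta)x=y+\zeta z$. The roots of $\Psi$ correspond to the integers among $x,y,z$. There can be $0$, $1$, $2$ or $3$ of these, since the ratios of $1,\zeta,1+\zeta$ are not all integers. The block is folded only when $\ell=\Z\al$. Other integral lines exist if and only if $\zeta\in\mathbb Q$.
\end{proof}

There is only one block of type $[B_3''A_1]$. \emph{We exclude it in Sections \ref{sec:big}--\ref{sec:if}.} In every other vertex fold we have $W_*=1$, and $W_0$ is generated by three commuting reflections with product $\iota$. Moreover $\al=\gamma_1+\gamma_2+\gamma_3$ for suitable nonzero multiples $\gamma_i$ of their roots.

\section{Big projective modules}\label{sec:big}

\subsection{The functor $\F$}
The blocks of $\g_\oa$ with weights in $\la-\rho+\Z\Phi$ are indexed by the $W$-orbits $\omega$ of $\rho_\oa$-shifted highest weights. Let $Q_\omega$ be the deformed projective cover of the antidominant simple module in such a block. Put
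\[
\F=\bigoplus_\omega\Hom_{\g_\oa}(Q_\omega,-)=\bigoplus_\omega\Hom_\g(\Ind Q_\omega,-).
\]
This functor is exact and has rank one on each Verma module of $\g_\oa$. A simple module $L$ is \emph{big} if $\F L\ne0$. Every simple submodule of a module with a Verma flag is big, as one sees by restricting to $\g_\oa$.

\begin{lem}\label{lem:div}
For $L\in\OO_\La$, the dimension of $\F L$ is divisible by $2^{m-1}$.
\end{lem}

\begin{proof}
Filter $U(\g)$ by $\deg\g_\ob=1$ and $\deg\g_\oa=2$. The associated graded algebra is a Clifford algebra on $\g_\ob$ over $S(\g_\oa)$. Choose a good filtration of the supermodule $L$. Then $\dim\F L$ is the length of $\operatorname{gr}L$ over $S(\g_\oa)$ at the generic point of $\mathfrak b_\oa^\perp$. Indeed, both numbers are additive and equal $1$ on Verma modules of $\g_\oa$.

This generic point is a regular nilpotent element $y$. The length is therefore a sum of dimensions of supermodules over the Clifford algebra of the form $(y,[\cdot,\cdot])$ on $\g_\ob$. Such dimensions are divisible by $2^{\lceil r/2\rceil}$, where $r=\dim[y,\g_\ob]$. For $\D$, $G(3)$, $F(4)$ the Jordan blocks of $y$ on $\g_\ob$ have sizes $(4,2,2)$, $(8,6)$, $(8,6,2)$. So $r=5,12,13$, and $\lceil r/2\rceil=m-1$.
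\end{proof}

Let $\tilde B$ be the opposite algebra of $\bigoplus\Hom(\Ind Q_\omega,\Ind Q_{\omega'})$, with idempotents $1_\omega$. It acts on $\F$ from the left.

\begin{lem}\label{lem:descent}
There is an $R^W$-subalgebra $\tilde\A$ with $\tilde B=\tilde\A\otimes_{R^W}R$. It contains $z1_\omega$ for $z\in Z(\g_\oa)$, and also for $z$ the Casimir element of $\g$.
\end{lem}

\begin{proof}
Adjoin the parity operator to $U(\g)$ and $U(\g_\oa)$, and call the results $U$ and $U_0$. The centre $Z_0$ of $U_0$ separates the blocks $\omega$. Fix a nondegenerate character $\psi$ of $\mathfrak n_\oa^-$, and put
\[
\mathsf Y_0=\C_\psi\otimes_{U(\mathfrak n_\oa^-)}U_0,\qquad
\mathsf Y=\mathsf Y_0\otimes_{U_0}U,\qquad \mathcal W=\End_U(\mathsf Y).
\]
We use three known facts.
\begin{itemize}
\item A right $U_0$-module $N$ on which $x-\psi(x)$ is locally nilpotent for all $x\in\mathfrak n_\oa^-$ is isomorphic to $\Hom_{U_0}(\mathsf Y_0,N)\otimes_{Z_0}\mathsf Y_0$ \cite{Ko78,Sk02}. In particular $\mathsf Y=\mathcal W\otimes_{Z_0}\mathsf Y_0$.
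\item The functor $\mathsf Y_0\otimes_{U_0}-$ is isomorphic to $\Hom(\bar Q_\omega,-)$ on the undeformed block $\omega$ \cite{Ba97}. By Nakayama's lemma it is represented by $Q_\omega$ on deformed modules with a Verma flag.
\item $\End(Q_\omega)=C_\omega\otimes_{R^W}R$, where $C_\omega\cong R^{W_\sigma}$ is the completion of $Z_0$ at $\sigma\in\omega$ \cite{Soe90,Fi03}.
\end{itemize}
Thus $\F\cong\mathsf Y\otimes_U-$ on modules with a Verma flag. So $\mathcal W$ acts on $\F$, and
\[
\tilde B1_\omega=\F(\Ind Q_\omega)=\mathcal W\otimes_{Z_0}C_\omega\otimes_{R^W}R.
\]
Put $\tilde\A1_\omega=(\mathcal W\otimes R^W)1_\omega=\mathcal W\otimes_{Z_0}C_\omega$. The image of $Z_0\otimes R^W$ acting on $\tilde B1_\omega$ is finite over the complete local ring $R^W$, so it contains the projections $1_{\omega'}$. Hence $\tilde\A=\bigoplus_\omega\tilde\A1_\omega$ is closed under multiplication.
\end{proof}

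The algebras $\tilde\A$ and $\tilde B$ have the same simple modules. For each big simple $L\in\OO_\La$ choose a corresponding primitive idempotent in $\tilde\A$. Cutting down by these idempotents, we obtain
\[
\A,\qquad B=\A\otimes_{R^W}R,\qquad \VV=\bigoplus_{L\text{ big}}\Hom(P_L,-),
\]
where $P_L$ is the deformed projective cover of $L$. The group $W$ acts on $B$ through $R$, and $\A=B^W$. The simple factors of $B\otimes\KK$ are indexed by $\La$. Since $W$ fixes the Casimir element, $w$ carries the factor $\mu$ to the factor $w\mu$.

\begin{lem}\label{lem:edges}
The big simple modules in $\OO_\La$ correspond bijectively to the $W$-orbits of edges. The module $P_\eta$ occurs in the localization of $P_L$ once if $\eta$ lies in the orbit attached to $L$, and does not occur otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local},
\[
\sum_L\dim\F L\cdot\dim\Hom(P_L,L_\eta)=\dim\F L_\eta=2^{m-1}.
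\]
By Lemma \ref{lem:div}, $P_\eta$ therefore occurs in exactly one $P_L$, and only once. Call this simple module $L(\eta)$. Every big $L$ arises in this way, since each point in the support of $P_L$ lies on a line. The action of $W$ on $B$ gives $L(w\eta)=L(\eta)$.

It remains to separate the orbits. Put
\[
u_k=\sum_{w\in W}\frac{e^{w\la_k}}{1+e^{-w\al}},\qquad o_k=u_{k-1}+u_k=\sum_{w\in W}e^{w\la_k}.
\]
For $\sigma\in\omega$, the coefficient of $e^\sigma$ in $\mathsf d_1u_k$ is $|W_\sigma|\dim\Hom(\Ind Q_\omega,L_{\eta_k})$. So $u_k$ depends only on $L(\eta_k)$. Suppose that $u_j=u_k$ with $j<k$, where $j\ge0$ in the folded case. Then
\begin{equation}\label{eq:alt}
o_{j+1}-o_{j+2}+\dots\pm o_k\in\{0,2u_j\}.
\end{equation}
The left side is nonzero, because its terms come from distinct orbits. In a vertex fold we have $2u_0=o_0$. Hence $2u_j$ is a combination of $o_0,\dots,o_j$, which contradicts \eqref{eq:alt}.

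In the other cases $u_j$ has a pole along $1+e^{-\al}=0$, which again contradicts \eqref{eq:alt}. To see the pole, note that only terms with $w\al=\pm\al$ contribute to the residue, and that distinct parallel lines contribute independently. The line $\ell$ contributes a positive multiple of $e^{\la_j}$, or of $e^{\la_j}+e^{\la_{-j}}$ in an edge fold. Neither vanishes modulo $1+e^{-\al}$.
\end{proof}

\subsection{The algebra of a chain}
A \emph{chain} is a sequence $\cc=(\la_k)$ of ordinary points of $V_\R$. It is indexed by $k\in\Z$ in the unfolded case and by $k\ge1$ in the folded case. A block gives a chain by taking real parts, which changes no pairing with $\Psi^\vee$. In the folded case we also fix an algebra map $\chi:E\to D$, as follows.

For an edge fold, $E=D^\iota$. For a vertex fold, write $D=\C[[u,v,t]]$, where $u,v$ are the images of $\gamma_1,\gamma_2$ and $t$ is $W_0$-invariant. Put $C_0=R^{W_0}$. There is a unique symmetric matrix $q$, with entries in the span of the $\gamma_i^2$, that reduces modulo $\al$ to
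$\left(\begin{smallmatrix}u^2&uv\\uv&v^2\end{smallmatrix}\right)$.
The kernel of $C_0\to D$ is generated by $f=\det q$. Let $E$ be the Clifford algebra of $q$ over $C_0$, and let $\chi$ send its generators to $u,v$. In this case we keep $\la_0$ as part of the data.

Define an algebra $\A(\cc)$ with idempotents $e_k$, for $k\in\Z$ or $k\geq0$, by
\begin{gather*}
e_k\A(\cc)e_k=C_k\times_DC_{k+1},\qquad e_k\A(\cc)e_{k-1}=C_ka_k,\qquad e_{k-1}\A(\cc)e_k=C_kb_k,\\
a_kb_k=(f_k,0),\qquad b_ka_k=(0,f_k).
\end{gather*}
All other pieces are zero. The diagonal pieces act on $a_k,b_k$ through $C_k$. In the folded case the first diagonal piece is $e_0\A(\cc)e_0=E\times_DC_1$. Each piece is free over $R^W$, since $D$ has projective dimension one over $R^W$.

\begin{thm}\label{thm:green}
If $\cc$ is the chain of $\OO_\La$, then $\A\cong\A(\cc)$. The isomorphism respects the indexing of the simple factors over $\KK$ by $\La$.
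\end{thm}

\begin{proof}
Let $e_k$ and $P_k$ be the idempotent and the projective attached to $\eta_k$. At a prime as in Lemma \ref{lem:local}(1), the head of the dominant Verma module is killed by $\F$. So that Verma module is not a summand of the localization of $P_k$. Together with Lemma \ref{lem:edges}, this determines all localizations of $P_k$.

Suppose first that $P_k$ is multiplicity free. This fails only for $P_0$ in a vertex fold. Then $e_kBe_k$ consists of the tuples $(z_\mu)$ in $R$, indexed by the support of $P_k$, which satisfy the congruences of Lemma \ref{lem:local}. A $W$-invariant tuple has $z_{w\mu}=wz_\mu$, so the congruences modulo roots of $\Psi$ hold automatically. The others reduce to $z_{\la_k}\equiv z_{\la_{k+1}}\bmod\al$. This gives $C_k\times_DC_{k+1}$. For the folded edge it gives $D^\iota\times_DC_1$.

The pieces $e_k\A e_{k-1}$ and $e_{k-1}\A e_k$ are modules of rank one over the quotient $C_k$ of $e_k\A e_k$. They are free over $R^W$, hence free over the regular ring $C_k$. By Lemma \ref{lem:local}, the product of their generators has valuation $1$ at each $\beta\in W_k\al$ and valuation $0$ elsewhere. After rescaling it equals $f_k$. The other pieces vanish because the supports are disjoint.

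It remains to find $H=e_0\A e_0$ in a vertex fold. The Verma modules of level $0$ occur twice in $P_0$. Let $E'$ be the ring of $W$-invariant tuples of $2\times2$ matrices at level $0$ that lie in the image of each localization of $e_0Be_0$. It is a $C_0$-order in a quaternion algebra. Its action on $e_0\VV L_{\eta_0}$ is a character $\chi'$, which takes values in $D$ by integrality. The local conditions give $H=E'\times_DC_1$. In particular $\chi'(H)=\chi'(E')$.

We claim that $\chi'$ is surjective. Otherwise some nonzero tangent vector $\theta$ of $\operatorname{Spec}D$ kills its image. The image contains $t$. So the invariant form identifies $\theta$ with a vector in the span of the $\gamma_i$, and $\iota\theta=-\theta$. Write $\mathsf d_0\ch L_{\eta_0}=\sum n_\sigma e^\sigma$. By Morita equivalence, the trace of any element of $1_\omega\tilde\A1_\omega$ on $1_\omega\F L_{\eta_0}$ lies in $\chi'(H)$. For $z\in Z(\g_\oa)$ this trace is $\sum_{\sigma\in\omega}n_\sigma z(\sigma+\tau)$. Hence
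\[
\sum_{\sigma\in\omega}n_\sigma\,\partial_\theta z(\sigma)=0 .
\]
Fix $\sigma\in\omega$. The last equation says that $dz(\sigma)$ kills the $W_\sigma$-invariant vector $\sum_wn_{w^{-1}\sigma}\,w\theta$. The forms $dz(\sigma)$ exhaust the $W_\sigma$-invariant linear forms, so this vector is zero. As $\sigma$ is arbitrary, we get
\[
\sum_{w\in W}w\theta\otimes\frac{e^{w\la_0}}{1+e^{-w\al}}=0.
\]
The terms $w=1,\iota$ contribute $\theta\otimes e^{\la_0}(1-e^{-\al})/(1+e^{-\al})$. As in Lemma \ref{lem:edges}, no other term can cancel this pole. This proves the claim.

Lift $u,v$ to $\tilde u,\tilde v\in E'$. The reduced trace is congruent to $\chi'+\iota\chi'$ modulo $\al$. So the traces of the lifts lie in $(f)$, and we may assume that they vanish. The Gram matrix of $\tilde u,\tilde v$ is then $q+fM$ with $M$ symmetric. Successive approximation gives a symmetric matrix $X$ with $2X+X\adj(q)X=M$. For $g=1+\adj(q)X$ we have
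\[
g^Tqg=q+fM,\qquad (u,v)g=(u,v)\ \text{ in }D.
\]
Thus $(\tilde u,\tilde v)g^{-1}$ defines an embedding $E\to E'$ over $D$. The order $E$ is maximal. Indeed, it is free over $C_0$ and Azumaya away from $f$. At $(f)$ it is the usual maximal order of a ramified quaternion algebra, because $u^2$ is not a square in the residue field. Hence $E=E'$.
\end{proof}

\begin{rem}\label{rem:morita}
Since induction and coinduction from $\g_\oa$ agree, the $\bar P_k$ are exactly the indecomposable projective-injective modules. In an unfolded block they are arranged in a line by their nonzero morphisms, and $\dim\End(\bar P_k)=|W/W_k|+|W/W_{k+1}|$. So the abelian category detects the distances between the levels with $W_k\ne W_*$. In type $G_2$ these levels are $d=0,\pm u,\pm3u$. Hence the blocks with $u=1,2,3,\dots$ are pairwise inequivalent.
\end{rem}

\section{Reduction to lattices}\label{sec:lattices}

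\subsection{The exact category of a chain}
Let $\cc$ be any chain and $B=\A(\cc)\otimes_{R^W}R$. The simple factors of $B\otimes\KK$ are indexed by the disjoint union of the levels $W\la_k$. A \emph{lattice} is a $B$-module that is free of finite rank over $R$.

For $\mu=w\la_k$ with $\la_k$ ordinary, define a lattice $S_\mu$ by $e_{k-1}S_\mu=e_kS_\mu=R$. The ring $C_k$ acts through $w$, and
\begin{equation}\label{eq:std}
a_k\mapsto\prod_{\beta\in wW_k\al,\ h(\beta)>0}\beta,\qquad
b_k\mapsto\prod_{\beta\in wW_k\al,\ h(\beta)<0}\beta .
\end{equation}
If $\cc$ comes from a block, then $S_\mu\cong\VV\Delta_\mu$. Indeed, if $\mu$ lies on a line of direction $\beta$, then at $(\beta)$ there are two lattices in the simple module $\mu$, up to scaling. Both $S_\mu$ and $\VV\Delta_\mu$ give the one whose head is the edge going up from $\mu$. At the other primes of height one there is only one lattice up to scaling. The isomorphism follows because $R$ is factorial.

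At level $0$ of a vertex fold we put $S_\mu=\VV\Delta_\mu$. This is a module over $E\otimes_{R^W}R$. The two edges at $\mu$ in direction $\beta$ correspond to the characters $w\circ\chi$ with $w\la_0=\mu$ and $w\al=\pm\beta$. So the same argument shows that $S_\mu$ depends only on $\chi:E\to D$ and on the signs of $h$ on $W\al$. We use it for every chain with this fold.

Let $\gamma\in\Psi^+$ and $\p=(\gamma)$. Since $D\otimes_{R^W}R_\p=0$, the algebra $B\otimes R_\p$ is Morita equivalent to a product of copies of $R_\p$ and $Z_\p$, one for each orbit of $s_\gamma$. The indecomposable $Z_\p$-lattices are $Z_\p$, which is projective and injective among lattices, and two lattices $R_\pm$ of rank one. The sign is that of $\langle\mu,\gamma^\vee\rangle$ on the support. We have $\Ext^1(R_\pm,R_\pm)=0$, while $\Ext^1(R_\pm,R_\mp)$ is the residue field. So each short exact sequence is a direct sum of split sequences and copies of
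\begin{equation}\label{eq:two}
0\to R_+\to Z_\p\to R_-\to0,\qquad 0\to R_-\to Z_\p\to R_+\to0.
\end{equation}

A short exact sequence of $B$-lattices is \emph{admissible} if the second sequence in \eqref{eq:two} occurs for no $\gamma$. Equivalently, all the functors $\Hom(R_+,-\otimes R_\p)$ are exact on it. Thus admissible sequences form an exact structure. Let $\EE(\cc)$ be the closure of the $S_\mu$ under admissible extensions. It depends on the $\la_k$ only through their facets in the arrangement of $\Psi$.

\subsection{Recovering the block}

\begin{thm}\label{thm:lattice}
If $\cc$ is the chain of $\OO_\La$, then $\EE(\cc)$ has enough projectives. The functor $\VV$ is an equivalence from the deformed projectives of $\OO_\La$ to the projectives of $\EE(\cc)$.
\end{thm}

\begin{proof}
Let $P$ be projective and let $N$ have a Verma flag. Take a resolution $F_\bullet\to\VV P$ by finitely generated projective $B$-modules. The map
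\[
\Hom(P,N)\to\Hom_B(F_0,\VV N)
\]
of free $R$-modules is injective modulo $\m$, because the socle of $\bar N$ is big. So its cokernel $C$ is free. The map $C\to\Hom_B(F_1,\VV N)$ is injective over $\KK$, hence injective. This shows $\Hom(P,N)=\Hom_B(\VV P,\VV N)$.

The cokernel of $C\to\Hom_B(F_1,\VV N)$ has projective dimension at most one. So its associated primes have height at most one. It contains $\Ext^1_B(\VV P,\VV N)$. Hence an extension of $\VV P$ by $\VV N$ splits if it splits at all primes of height one.

An admissible extension has this property. At $\p=(\gamma)$ with $\gamma\in\Psi$, the localization of $\VV P$ is a sum of projectives and copies of $R_+$. At any other $\p$ it is projective, since $\VV$ kills no simple object there. Thus $\VV P$ has no nonsplit admissible extension by any $S_\mu$, and hence none by any object of $\EE(\cc)$.

Dominant Verma modules are projective in Lemma \ref{lem:local}(1). So $\VV$ sends exact sequences of modules with Verma flags to admissible sequences. In particular $\VV P\in\EE(\cc)$, and each $S_\mu$ is an admissible quotient of some $\VV P$ with kernel in $\EE(\cc)$. The horseshoe lemma completes the proof.
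\end{proof}

\begin{cor}\label{cor:h}
Up to equivalence, $\OO_\La$ does not depend on $h$.
\end{cor}

\begin{proof}
Move $h$ across one root hyperplane. If the root is isotropic, then neither $\OO$ nor $\ch M_\mu$ changes. If it is proportional to an even root outside $\Psi$, then $\EE(\cc)$ does not change, and Theorem \ref{thm:lattice} applies. So only the $\Psi$-chamber of $h$ can matter. These chambers are permuted transitively by $W$, whose elements lift to automorphisms of $\g$ and preserve $\La$.
\end{proof}

\section{Exchange equivalences}\label{sec:exchange}

\subsection{Exchanges}
Take two consecutive ordinary points of a chain $\cc$. To ease notation we number them $\la_1,\la_2$. Suppose that, after moving them within their facets, there is $\nu\in V_\R$ such that:
\begin{enumerate}
\item[(a)] $\la_2-\la_1\in\R_{>0}\al$;
\item[(b)] $W_\nu=W_1W_2$;
\item[(c)] each coroot of $\Psi$ that does not vanish at $\nu$ has the same sign at $\la_i$ and at $2\nu-\la_i$ as at $\nu$, for $i=1,2$.
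\end{enumerate}
Let $\cc'$ be obtained by replacing $\la_1,\la_2$ with $\la_1'=2\nu-\la_2$ and $\la_2'=2\nu-\la_1$. Their stabilizers are $W_2$ and $W_1$. We say that $\cc$ and $\cc'$ differ by an \emph{exchange}. This relation is symmetric.

\begin{thm}\label{thm:exchange}
There is an $R$-linear triangle equivalence $\Theta:\Db(\EE(\cc))\to\Db(\EE(\cc'))$. It fixes the lattices supported outside levels $1,2$. It matches the subcategories generated by the $S_\mu$ of levels $1,2$.
\end{thm}

We prove this in the next three subsections. Write $\A=\A(\cc)$, $\A'=\A(\cc')$ and $e=e_1$.

\subsection{The bimodules}
Put $K=R^{W_\nu}$ and $p_i=\prod_{\mu\in W_\nu\la_i}(x-\mu)\in K[x]$. By (a) and (b), $W_\nu\la_2=\la_1+cW_1\al$ and $W_\nu\la_1=\la_2-cW_2\al$ for some $c>0$. Lemma \ref{lem:mono} gives $C_i=K[x]/(p_i)$, with $x=\la_i$. Moreover $p_2(\la_1)$ and $p_1(\la_2)$ are nonzero constant multiples of $f_1$ and $f_2$. Therefore
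\[
D=K[x]/(p_1,p_2),\qquad T:=K[x]/(p_1p_2)=C_1\times_DC_2=e\A e=e\A'e.
\]
Up to nonzero constants, $a_1b_1=b_2'a_2'=p_2$ and $b_2a_2=a_1'b_1'=p_1$ in $T$. The quotients $\A/\A e\A$ and $\A'/\A'e\A'$ are the same algebra, which we call $\A^\circ$.

Consider the $(\A',\A)$-bimodules
\[
Y=\A'e\otimes_Ke\A\ \twoheadrightarrow\ Y_T=\A'e\otimes_Te\A .
\]
The kernel is the image of multiplication by $\partial=x\otimes1-1\otimes x$ in the middle of $Y$. The elements $b_1'\otimes a_1$ and $a_2'\otimes b_2$ of $Y_T$ each span a copy of $C_1\otimes_TC_2=D$. They are killed on both sides by all arrows. So there is a bimodule map $\phi:\A^\circ\to Y_T$ that sends $e_0$ and $e_2$ to these two elements and kills the other $e_j$. Define
\[
G=Y\times_{Y_T}\A^\circ .
\]
There are bimodule maps $G\to Y$ and $(\partial,0):Y\to G$. The second has cokernel $\A^\circ$. Reversing the roles of $\cc$ and $\cc'$ gives $Y'$ and $G'$.

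\begin{lem}\label{lem:proj}
The bimodules $Y$ and $G$ are projective on each side.
\end{lem}

\begin{proof}
For $Y$ this holds because $T,C_1,C_2$ are free over $K$. For $G$ it suffices, by symmetry, to consider the left modules $Ge_j$. If $j\ne0,1,2$, then $Ge_j=\A^\circ e_j=\A'e_j$. The module $Ge$ is the kernel of the split surjection $\A'e\otimes_KT\to\A'e$.

For $j=0$, we have $Ye_0=\bigoplus_{i<\deg p_1}\A'e\otimes x^ia_1$ and $Y_Te_0=\A'e/\A'ep_1$. The map between them factors through the split surjection $Ye_0\to\A'e$ given by $y\otimes x^ia_1\mapsto yx^i$. So $Ge_0$ is the direct sum of a projective module and $\A'e\times_{Y_Te_0}\A^\circ e_0$. The map $y\mapsto(yb_1',y)$ identifies $\A'e_0$ with this fibre product. Indeed, both surject onto $\A^\circ e_0$, and on the kernels the map is the isomorphism $\A'ea_1'\to\A'ep_1$. The case $j=2$ is the same.
\end{proof}

\subsection{The action on lattices}

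\begin{lem}\label{lem:preserve}
Tensoring with $Y$ or $G$ defines an exact functor $\EE(\cc)\to\EE(\cc')$.
\end{lem}

\begin{proof}
A lattice supported outside levels $1,2$ is an $\A^\circ$-module. It is killed by $Y$ and fixed by $G$.

Now fix $w\in W$, and put $\xi_i=wW_\nu\la_i$ for $i=1,2$. List $\xi_1\sqcup\xi_2$ as $\mu_1,\dots,\mu_r$ with $h$ strictly decreasing. This is possible because all differences are multiples of roots. The points $\mu_j'=2w\nu-\mu_j$ belong to $\cc'$, and $h(\mu_j')$ increases with $j$.

For every $i$ we have $YS_{\mu_i}=\A'e\otimes_KR=:\Pi$, where $K$ acts on $R$ through $w$. Explicitly,
\[
e_0\Pi=R[x]/(wp_2),\qquad e\Pi=R[x]/(wp_1\cdot wp_2),\qquad e_2\Pi=R[x]/(wp_1).
\]
The arrows leaving $e$ are the projections. The eigenvalue $x=\mu_j$ belongs to the point $\mu_j'$. Let $\Pi_j$ be the submodule of elements vanishing at $\mu_1,\dots,\mu_{j-1}$. Each of its three components is generated by the product of the relevant factors $x-\mu_l$ with $l<j$. On $\Pi_j/\Pi_{j+1}$, the arrow leaving $e$ therefore acts by $\prod(\mu_j-\mu_l)$. This product is over the $l<j$ for which $\mu_l$ and $\mu_j$ lie in different sets $\xi_1,\xi_2$. Comparison with \eqref{eq:std} gives $\Pi_j/\Pi_{j+1}\cong S_{\mu_j'}$.

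The map $GS_{\mu_i}\to\Pi$ is injective, since its source is $R$-free and it is injective over $\KK$. We claim that
\begin{equation}\label{eq:GS}
GS_{\mu_i}=(x-\mu_i)\Pi+\Pi_{i+1}.
\end{equation}
Suppose $\mu_i\in\xi_1$; the other case is symmetric. The exact sequence $Y\to G\to\A^\circ\to0$ shows that the image is spanned by $(x-\mu_i)\Pi$ and $b_1'\otimes a_1S_{\mu_i}$. By \eqref{eq:std}, the latter is spanned by the element
\[
\prod_{l<i,\ \mu_l\in\xi_2}(\mu_i-\mu_l)\ \in e_0\Pi .
\]
Modulo $(x-\mu_i)\Pi$, this is the generator of $e_0\Pi_{i+1}$, while $e\Pi_{i+1}$ and $e_2\Pi_{i+1}$ vanish. This proves \eqref{eq:GS}.

Multiplication by $x-\mu_i$ now gives $GS_{\mu_i}/\Pi_{i+1}\cong\Pi/\Pi_i$. So $YS_{\mu_i}$ is filtered by all the $S_{\mu_j'}$, and $GS_{\mu_i}$ by those with $j\ne i$. In both filtrations the points with larger $h$ lie in the submodules, so the extensions are admissible. Hence both lattices lie in $\EE(\cc')$.

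It remains to see that $Y$ and $G$ preserve admissible sequences. Localize at $\gamma\in\Psi^+$. By \eqref{eq:two}, it suffices to show that $YS_{\mu_i}$ and $GS_{\mu_i}$ have no summand $R_-$ when $\langle\mu_i,\gamma^\vee\rangle>0$. Their $e$-components are cyclic over $R[x]$, so each local block contributes at most one indecomposable summand. A summand $R_-$ would therefore come from a point $\mu_j'$ in the support with $\langle\mu_j',\gamma^\vee\rangle<0$ and with $s_\gamma\mu_j'$ outside the support. By (c), $\gamma^\vee$ then vanishes at $w\nu$. So $s_\gamma$ permutes the $\mu_l'$, and $\langle\mu_i',\gamma^\vee\rangle<0$. Thus $s_\gamma\mu_j'\ne\mu_i'$, and $s_\gamma\mu_j'$ does lie in the support.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exchange}}
Let $\Theta=[G\to Y]$ and $\Theta'=[Y'\to G']$, with $G$ and $G'$ in degree zero. By Lemma \ref{lem:preserve} they define functors between the derived categories. Their tensor product is
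\[
\Theta'\Theta=\bigl[\,Y'G\longrightarrow G'G\oplus Y'Y\longrightarrow G'Y\,\bigr].
\]
Let $\Omega=\ker(T\otimes_KT\to T)$. The inclusion $\Omega\to T\otimes_KT$ splits as a map of right $T$-modules. So $eG\to eY$ splits as a map of $(K,\A)$-bimodules, and $Y'G\to Y'Y$ is a split injection of bimodules. In the same way, $\partial:T\otimes_KT\to\Omega$ splits as a map of left $T$-modules, so $Y'Y\to G'Y$ is a split surjection. Hence $\Theta'\Theta$ is homotopy equivalent to a single bimodule $J$. By Lemma \ref{lem:proj}, $J$ is projective on each side.

On Grothendieck groups over $\KK$, the complex $\Theta$ sends $[\mu_i]$ to $-[\mu_i']$ and fixes the classes of the other levels. The complex $\Theta'$ does the reverse. So $J$ fixes each simple module over $\KK$. The classes of the $\A e_j$ are linearly independent over $\KK$, because $\A e_j$ has top level $j+1$. It follows that $Je_j\cong\A e_j$, and similarly $e_jJ\cong e_j\A$.

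The right action gives maps $e_i\A e_j\to\Hom_\A(Je_i,Je_j)$ between free $R^W$-modules of the same rank. They are injective modulo the maximal ideal, since $J\cong\A$ as a right module. So they are bijective. Thus $J$ is $\A$ twisted by an automorphism, which fixes the $e_j$ and each simple module over $\KK$. At an ordinary level this automorphism is trivial on $C_k$ and rescales $a_k,b_k$ by units. Hence $JS_\mu\cong S_\mu$ there. At level $0$ of a vertex fold this holds because $\Theta$ and $\Theta'$ fix $S_\mu$.

Therefore $J$ is an exact autoequivalence of $\EE(\cc)$. The same argument applies to $\Theta\Theta'$. So $\Theta$ is an equivalence with quasi-inverse $J^{-1}\Theta'$. The remaining assertions follow from the proof of Lemma \ref{lem:preserve}. \qed

\subsection{Specialization}

\begin{prop}\label{prop:special}
If the chains of two blocks are related by finitely many exchanges, then the blocks are derived equivalent.
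\end{prop}

\begin{proof}
Let $\Theta:\Db(\EE)\to\Db(\EE')$ be the composite equivalence. Let $I$ be the finite set of levels involved.

We claim that $X\in\Db(\EE)$ is perfect if and only if $\Hom^*(X,S_\mu)=0$ for almost all $\mu$. Necessity holds because projectives have finite support. Conversely, resolving $X$ gives triangles $X_j\to X\to N_j[j]$ for large $j$, with $X_j$ perfect and $N_j\in\EE$. The kernel of the projective cover of $\Delta_\mu$ involves only higher weights. So we can arrange that the minimum of $h$ on the support of $N_j$ tends to infinity. For large $j$ the second map then vanishes, and $X$ is a summand of $X_j$.

Hence $\Theta$ restricts to an $R$-linear equivalence of perfect complexes. For projectives $P,Q$, the complex $\Hom^\bullet(\Theta P,\Theta Q)$ is a bounded complex of free $R$-modules. Its cohomology is free and lies in degree zero. So it commutes with reduction modulo $\m$. By Theorem \ref{thm:lattice}, the reductions of the $\Theta P$ form a tilting subcategory for the second block, equivalent to the category of projectives of the first. This gives an equivalence of the unbounded derived categories of modules \cite[Section 9]{Ke94}.

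Almost all indecomposable projectives $P$ are supported outside $I$, since Verma modules have finite length. For these, $\Theta P$ is a lattice, and
\[
\Ext^1(\Theta P,S_\mu)=\Hom(P,\Theta^{-1}S_\mu[1])=0\quad\text{for all }\mu .
\]
So $\Theta P$ is an indecomposable projective. The same holds for $\Theta^{-1}$. The equivalence therefore preserves, in both directions, the condition $\sum_P\dim\Hom^*(\bar P,X)<\infty$. This condition defines the bounded derived category of modules of finite length.
\end{proof}

\section{Blocks of the same type}\label{sec:if}

We now prove that two blocks of the same type are derived equivalent.

\subsection{Identifying the root data}
A component of $\Psi$ contained in $\Psi_*$ can be deleted without changing $B$ or $\EE(\cc)$. We delete all such components.

We may then assume that the two blocks have the same $(V_\R,W,\al)$. If some component has rank at least two, the type occurs for only one $\g$. In that case the proof of Proposition \ref{prop:types} determines $\Psi$, up to a permutation of the $\ep_i$ that fixes $\al$. If all components have rank one, we rescale their roots and choose an isomorphism of the spaces $V_\R^W$. This is possible because the component of $\al$ in $V^W$ vanishes exactly in the types $A_1^3$, $[A_1^3]$, $[A_1^2]$ and $[A_1^\circ A_1^2]$. By Corollary \ref{cor:h}, we may use the same generic $h$ for both blocks.

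\subsection{Chains on one line}\label{ss:oneline}
Let $\ell_\R$ be the real line through a chain. A \emph{wall point} is a point of $\ell_\R$ whose stabilizer is larger than $W_*$. Consider the increasing chains on $\ell_\R$ that contain all wall points. In the folded case we use the open half-line beyond the centre of the fold. Up to facets, such a chain is determined by the indices of the wall points.

Suppose that a wall point $\nu$ has a neighbour with stabilizer $W_*$. Move the neighbour close to $\nu$. Then (a)--(c) hold, and the exchange carries the neighbour to the other side of $\nu$. This changes the index of $\nu$ by one. So all these chains on $\ell_\R$ are related by exchanges.

This settles the folded types and the types $\tilde A_2,G_2,G_2'$. In types $[A_1^2]$, $[A_1^3]$ and $G_2'$, the line meets $V^W$. In the others it passes, modulo $V^W$, through a nonzero real multiple of $\ep_2-\ep_3$ for $G(3)$, or of $\ep_1-\ep_2$ for $F(4)$. The reflection in this root fixes $\al$ and preserves $\Psi$, so we may take the multiple to be positive. In all these cases the two lines meet the same facets in the same order. Proposition \ref{prop:special} applies.

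\subsection{Moving the line}
The remaining types are unfolded. In these types every component of $\Psi$ has rank one, or its coroots pair with $\al$ into $\{0,\pm1\}$. A nonzero minuscule weight is conjugate to a fundamental weight. Hence:
\begin{itemize}
\item[$(*)$] in each irreducible subsystem of $\Psi$, the roots orthogonal to $\al$ have corank at most one.
\end{itemize}

The system $\Psi_\al=\Psi\cap\al^\perp$ is empty or of type $A_1$ or $A_2$. Each of our two lines lies in a single facet of $\Psi_\al$. These two facets have the same dimension, so they are conjugate under $\pm W(\Psi_\al)$. We may use $-1$ here, because a block can be described with $-\al$ in place of $\al$. So we may assume that the facets agree. In particular the groups $W_*$ agree.

The lines of direction $\al$ in this facet form a convex open subset of $V_\R^{W_*}/\R\al$. The roots in $\Psi\setminus\Psi_\al$ cut out hyperplanes in $V_\R^{W_*}$, and each line crosses each hyperplane once. Our two lines cross distinct hyperplanes at distinct points. Indeed, at an ordinary wall point only one component of the stabilizer moves $\al$. By $(*)$ the stabilizer then has rank one more than $W_*$. It also follows that a generic point of each hyperplane is ordinary.

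Join the two lines by a generic path of parallel lines. The sequence of facets changes only when the moving line passes through a generic point $\nu$ of an intersection of codimension two. The root system of $W_\nu$ meets $\Psi_\al$ in $\Psi_*$, which has corank two. By $(*)$, exactly two of its components $\Psi^1,\Psi^2$ are not orthogonal to $\al$. So exactly two hyperplanes meet at $\nu$. Their stabilizers are $W(\Psi^1)W_*$ and $W(\Psi^2)W_*$, and the product of these is $W_\nu$.

By Section \ref{ss:oneline} we can make the two wall points near $\nu$ consecutive in the chain. They then satisfy (a)--(c). Their exchange gives the facets on the other side of $\nu$. If the line passes through several such $\nu$ at once, we treat them one after another. Thus the two chains are related by exchanges, and Proposition \ref{prop:special} applies. This proves the ``if'' part of Theorem \ref{thm:main}.

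\section{Derived invariants}\label{sec:onlyif}

\subsection{Perfect complexes}
We first recall Happel's argument \cite{Ha91} that an equivalence of bounded derived categories preserves perfect complexes. If $X$ is perfect, then $\Hom(X,-)^*$ is represented by the image of $X$ under the Nakayama functor. Conversely, suppose that it is represented by $Z$. For large $j$ there is a triangle $X_j\to X\to N[j]$ with $X_j$ perfect and $N$ a module. We have $\Hom(X,N[j])^*=\Hom(N[j],Z)=0$ for large $j$. So $X$ is a summand of $X_j$.

A derived equivalence therefore preserves the group $K_0(\mathrm{proj})$ with its Euler form. It also yields a tilting subcategory, so it preserves the centre of the block, that is, the endomorphism ring of the identity functor.

\subsection{The numbers $n$ and $p$}
The next result includes the block of type $[B_3''A_1]$.

\begin{prop}\label{prop:np}
The pair $(n,p)$ is a derived invariant.
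\end{prop}

\begin{proof}
By BGG reciprocity, Verma multiplicities embed $K_0(\mathrm{proj})$ isometrically in $\bigoplus_{\mu\in\La}\Z e^\mu$, where the $e^\mu$ are orthonormal. By Lemma \ref{lem:local}(2), the image lies in the sublattice $\mathcal L$ of vectors whose alternating sum along each line is zero. We claim that the image equals $\mathcal L$.

Verma modules of $\g_\oa$ have finite projective dimension. Inducing them shows that the image contains the part supported on $\La$ of each $e^\sigma\mathsf d_1$. Fix an isotropic root $\beta$, and a real linear function $g$ that vanishes on $\pm\beta$ and on no other odd root. Let $\mu$ lie far out on a line of direction $\beta$. The support of
\[
e^\mu(1+e^\beta)\prod_{\beta'\in\Phi_\ob,\ g(\beta')>0}(1+e^{\beta'})
\]
meets only lines of direction $\beta$. Its part on $\La$ is $e^\mu+e^{\mu+\beta}$ plus similar terms, at bounded distance, on parallel lines where $g$ is larger. Induction over the finitely many parallel lines shows that the image contains $e^\mu+e^{\mu+\beta}$ for almost all edges.

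Now take any vector in $\mathcal L$. By subtracting classes of projectives we can move its support to where $h$ is as large as we like. It is then a combination of such edge vectors. This proves the claim.

Two distinct points lie on at most one common line. So a vector of norm $2$ in $\mathcal L$ is supported on two points of one line, neither of which lies on another line. These vectors form $n$ mutually orthogonal root systems of type $A_\infty$. The quotient of $\mathcal L$ by their span is free of rank $p$.
\end{proof}

By Tables \ref{tab:G} and \ref{tab:F}, only five pairs of types remain to be separated. We list them with the numbers $N=|\Psi^+|-|\Psi_*^+|$:
\begin{equation}\label{eq:pairs}
\begin{array}{c|c|c|c|c|c}
\text{types}&A_1^\circ,\ [A_1^2]&A_2,\ [\tilde A_2A_1]&A_1^3,\ B_2&B_2'A_1^2,\ [B_2A_1^2]&B_2',\ [A_1^3]\\\hline
N&1,\ 2&3,\ 4&3,\ 4&5,\ 6&3,\ 3
\end{array}
\end{equation}

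\subsection{The centre}
Let $Z$ be the centre of $\OO_\La$. It embeds in $\prod_k\bar T_k$, where $\bar T_k=e_k\bar Be_k$, because projectives have big socle. By Theorem \ref{thm:lattice}, each central element of $\A$ gives an element of $Z$. Here we allow infinite families in $\prod e_k\A e_k$.

Put $C=R^{W_*}$, and let $\bar C$ be its quotient by the maximal ideal of $R^W$. This is the cohomology ring of a partial flag variety of dimension $N$. We grade it with $V$ in degree one. For large $k$ we have
\[
\bar T_k=\bar C[\varepsilon]/(\varepsilon^2-\al\varepsilon),\qquad \varepsilon=(\al,0).
\]
For $c\in C$, the element $\varepsilon c$ extends to the central element of $\A$ that equals $\al c$ at level $k$ and vanishes at the other levels.

\begin{lem}\label{lem:nil}
Some product of $N+1$ nilpotent elements of $Z$ is nonzero. If the block is unfolded, every product of $N+2$ nilpotent elements of $Z$ is zero.
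\end{lem}

\begin{proof}
Let $y$ be the central element with value $\la_j$ at each level $j$. Both $y$ and $\varepsilon$ are nilpotent in $Z$, since the $\bar T_j$ are local and of bounded dimension. For large $k$, the point $\la_k$ has stabilizer $W_*$. So it is an ample class for a suitable positive system, and $\la_k^N\ne0$ in $\bar C$. Hence $\varepsilon y^N\neq0$.

For the second claim, $C$ is free over $C_k$ with basis $\al^i$, $0\le i<\deg f_k$. So $\bar C_k$ has top degree $N+1-\deg f_k$. The exact sequence $0\to f_kC_k\to e_k\A e_k\to C_{k+1}\to0$ shows that $\bar T_k$ has top degree $N+1$.
\end{proof}

In each of the first four pairs of \eqref{eq:pairs}, the type with the smaller $N$ is unfolded. So Lemma \ref{lem:nil} separates these pairs. The next lemma separates the last one.

\begin{lem}
In type $[A_1^3]$, there are two elements of $Z$ with square zero and nonzero product. In type $B_2'$ there are none.
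\end{lem}

\begin{proof}
In type $[A_1^3]$ we have $\bar C=\C[\gamma_1,\gamma_2,\gamma_3]/(\gamma_1^2,\gamma_2^2,\gamma_3^2)$. The elements $\varepsilon\gamma_1$ and $\varepsilon\gamma_2$ have square zero. Their product is $\varepsilon\gamma_1\gamma_2\gamma_3\ne0$.

In type $B_2'$ there is one wall point, say $\la_0$, and $W_0=W$. By Lemma \ref{lem:mono} we have $\bar C=\C[\al]/(\al^4)$ and $\bar T_{-1}\cong\bar T_0\cong\C[x]/(x^5)$. For the other $k$,
\[
\bar T_k=\C[\varepsilon,\varepsilon']/(\varepsilon\varepsilon',\ \varepsilon^4+\varepsilon'^4),\qquad\varepsilon=(\al,0),\quad\varepsilon'=(0,\al).
\]
Let $z\in Z$ satisfy $z^2=0$. Its image in $\bar C$ at level $k\ne0$ is $c_k\al^2$ plus higher terms. So its component in $\bar T_0$ begins with $c_1x^2$, which forces $c_1=0$. Likewise $c_{-1}=0$. For $k\ne-1,0$, its component in $\bar T_k$ begins with $c_k\varepsilon^2+c_{k+1}\varepsilon'^2$, which forces $c_k^2=c_{k+1}^2$. Hence all $c_k$ vanish, and each component of $z$ lies in degrees at least $3$. The product of two such elements is zero.
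\end{proof}

Thus blocks of different types are not derived equivalent. Together with Proposition \ref{prop:types} and Section \ref{sec:if}, this proves Theorem \ref{thm:main}.

\end{document}
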